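\documentclass[letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\sbd}{SBD}

\title{Sharp noise robustness of benign landscapes\\ for orthogonal synchronization on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

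\begin{document}
\maketitle

\begin{abstract}
McRae and Boumal proved that the rank-$p$ relaxation of noiseless $\Og(r)$ synchronization has a benign landscape on every connected graph if $p\ge r+2$. Their extension to noisy data requires the noise to be polynomially small in the number $n$ of vertices on sparse graphs. We find the exact robust form of their theorem. The landscape is benign whenever a dual certificate lies between $L$ and $\kappa_*L$ for \emph{some} graph Laplacian $L$, where
\[
\kappa_*=\frac{p+\sqrt{(p-r-1)^2+r^2-1}}{2(r+1)},
\]
and this constant is optimal for every $r\ge1$ and $p\ge r+2$. We deduce that, for Gaussian noise of variance $\sigma^2$ on any graph of resistance diameter $\rho$, rank $p=r+3$ gives a benign landscape with high probability once $\sigma^2\rho\log n$ is below a constant depending only on $r$. On a square grid this raises the admissible $\sigma$ from $n^{-3/2}$ to $1/\log n$. Among conditions on $\sigma^2\rho\log n$ this is optimal up to the constant, at every fixed rank. The rank is optimal too: for $p=r+2$, spurious optima can appear however small $\sigma^2\rho\log n$ is.
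\end{abstract}

\section{Introduction and results}

In orthogonal synchronization, one estimates $n$ orthogonal matrices from noisy measurements of some of their ratios. This is the rotational part of pose estimation in robotics and computer vision, where successful solvers run local search on a slightly enlarged nonconvex problem \cite{Rosen,Dellaert}. McRae and Boumal \cite{MB} explained this success for exact and nearly exact data. We study how much noise the explanation can bear.

Section~\ref{sec:setup} sets up the problem and gives a deterministic landscape condition with its exact threshold. Section~\ref{sec:noise} applies it to noisy measurements on an arbitrary graph. Section~\ref{sec:opt} shows that the resulting noise level and rank cannot be improved in general.

\subsection{Problem setup and optimization landscape results}\label{sec:setup}

Let $G$ be a connected graph on $\{1,\dots,n\}$, $n\ge2$, with edge weights $w_{ij}>0$. For unknown $Z_1,\dots,Z_n\in\Og(r)$, each edge carries a measurement
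\[
R_{ij}=Z_iZ_j^\top+\Delta_{ij},\qquad R_{ji}=R_{ij}^\top .
\]
Let $C\in\R^{rn\times rn}$ have $r\times r$ blocks $C_{ij}=w_{ij}R_{ij}$ on the edges and zero blocks elsewhere. With $\St(r,p)=\{Y\in\R^{r\times p}:YY^\top=I_r\}$, the rank-$p$ relaxation is
\begin{equation}\label{eq:P}
\max_{Y\in\St(r,p)^n}\ \ip{C}{YY^\top},
\end{equation}
where the blocks $Y_i$ are stacked into an $rn\times p$ matrix. For $p=r$ this is weighted least squares. For $p\ge rn$ it is equivalent to the semidefinite relaxation (SDP).

We call \eqref{eq:P} \emph{benign with solution} $U\in\Og(r)^n$ if every second-order critical point $Y$ satisfies $YY^\top=UU^\top$. In that case every local optimum is global, has rank $r$, and yields the least-squares estimator $U$.

The main theorem of \cite{MB} says that \eqref{eq:P} is benign if $\Delta=0$ and $p\ge r+2$. For $p\ge r+3$, \cite[Theorem~3]{MB} allows noise with
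\begin{equation}\label{eq:MB}
\|\Delta\|_\op<\frac{\lambda_2}{\sqrt5\,C_p\sqrt{rn}},\qquad C_p=\frac{2(p+r-2)}{p-r-2},
\end{equation}
where $G$ is unweighted and $\lambda_2$ is its algebraic connectivity. Later results \cite{Ling23,EW,McRae,Ling26} tolerate much more noise, but they need $p$ to grow with the condition number of a dual certificate. On a square grid that number is of order $n$ even when $\Delta=0$. This leaves a gap.
\begin{itemize}
\item[\textbf{Q:}] \emph{How far can the data be from a noiseless instance, on an arbitrary graph, before spurious optima appear?}
\end{itemize}

Let $\sbd$ keep the symmetric parts of the diagonal blocks of a matrix and erase its other blocks. The candidate dual certificate at $Y$ is
\[
S(Y)=\sbd(CYY^\top)-C .
\]
For $U\in\Og(r)^n$ and a graph Laplacian $L$, put $L_U=D_U(L\otimes I_r)D_U^\top$, where $D_U$ is block diagonal with blocks $U_i$. Noiseless data satisfy $S(Z)=L_Z$, with $L$ the Laplacian of $G$. Our first result says exactly how much this identity can be loosened. Define
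\[
\kappa_*=\kappa_*(r,p)=\frac{p+\sqrt{(p-r-1)^2+r^2-1}}{2(r+1)} .
\]

\begin{theorem}\label{thm:kappa}
Let $r\ge1$ and $p\ge r+2$.
\begin{enumerate}
\item[(a)] Let $C$ be any symmetric matrix and let $U\in\Og(r)^n$. Suppose that the Laplacian $L$ of some connected weighted graph satisfies
\[
L_U\preceq S(U)\preceq\kappa_*L_U .
\]
Then \eqref{eq:P} is benign with solution $U$.
\item[(b)] For every $\kappa>\kappa_*$ there are $n$, $C$, $U$ and such an $L$ with $L_U\preceq S(U)\preceq\kappa L_U$ for which \eqref{eq:P} has a local optimum that is not global.
\end{enumerate}
\end{theorem}

The graph in (a) need not be the measurement graph, and nothing is assumed about its spectrum. We have
\[
\kappa_*(r,r+2)=1,\qquad \kappa_*(1,p)=\frac{p-1}2,\qquad \kappa_*(r,p)\ge\frac{p+r-2}{2r}.
\]
Thus Theorem~\ref{thm:kappa} contains the noiseless theorem of \cite{MB}. It also shows that this theorem has no uniform slack at $p=r+2$, and it gives the exact slack at every larger rank.

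\subsection{Implications for noisy measurements}\label{sec:noise}

Regard the weights as conductances, and let $\rho$ be the \emph{resistance diameter} of $G$, that is, the largest effective resistance between two vertices. Write $\|\Delta\|_w^2=\sum_ew_e\|\Delta_e\|_F^2$, counting each edge once.

We call random noise \emph{$\sigma$-regular} if the matrices $Z_i^\top\Delta_{ij}Z_j$, one for each edge, are independent and each of them
\begin{itemize}
\item has mean zero and a law invariant under conjugation by $\Og(r)$;
\item is the image of a standard Gaussian vector under a map that is $\sigma/\sqrt{w_{ij}}$-Lipschitz for the Frobenius norm.
\end{itemize}
The main example is \emph{Gaussian noise}, where $\Delta_{ij}$ has independent $\mathcal N(0,\sigma^2/w_{ij})$ entries. Another, on unweighted graphs, is $R_{ij}=Z_i\exp(s\Xi_{ij})Z_j^\top$ with $\Xi_{ij}$ a standard Gaussian skew-symmetric matrix. Here $\E\exp(s\Xi_{ij})=mI_r$, with $m$ close to $1$ for small $s$. Dividing all measurements by $m$ preserves the landscape and makes the noise $(s/m)$-regular.

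\begin{theorem}\label{thm:noise}
Let $G$ be any connected weighted graph, let $p\ge r+3$, and set
\[
\eta=\frac{p-r-2}{p+3r-2}.
\]
\begin{enumerate}
\item[(a)] If $\sqrt\rho\,\|\Delta\|_w\le\eta/50$, then \eqref{eq:P} is benign.
\item[(b)] There is an absolute constant $c>0$ such that, if the noise is $\sigma$-regular and
\begin{equation}\label{eq:cond}
\sigma^2\rho\,r\log(2rn)\le c\,\eta^2,
\end{equation}
then \eqref{eq:P} is benign with probability at least $1-\exp\bigl(-c\eta^2/(\sigma^2\rho)\bigr)\ge1-(2rn)^{-r}$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares \eqref{eq:cond} with \eqref{eq:MB}. Part (a) gives a gain for adversarial noise as well. For unweighted graphs, $\rho\le2/\lambda_2$, $\|\Delta\|_w^2\le rn\|\Delta\|_\op^2/2$ and $\eta\ge1/C_p$. So, up to an absolute constant, $\lambda_2$ may be replaced by $\sqrt{\lambda_2}$ in \eqref{eq:MB}. This is an improvement when $\lambda_2$ is small.

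\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Graph & $\rho$ & $\sigma^2$ allowed by \eqref{eq:MB} & $\sigma^2$ allowed by \eqref{eq:cond}\\
\midrule
Cycle & $n$ & $n^{-5}$ & $1/(n\log n)$\\
Square grid & $\log n$ & $n^{-3}$ & $1/\log^2n$\\
Grid of dimension $d\ge3$ & $1$ & $n^{-1-4/d}$ & $1/\log n$\\
Bounded-degree expander & $1$ & $n^{-1}$ & $1/\log n$\\
Complete graph & $1/n$ & $1$ & $n/\log n$\\
\bottomrule
\end{tabular}
\caption{Orders of magnitude for Gaussian noise, with $r$ fixed and $p=r+3$. Near-optimal noise levels on the complete graph were already reached in \cite{Ling23}.}\label{tab}
\end{table}

\subsection{Discussion of optimality}\label{sec:opt}

Fix $r$ and $p$. Say that the landscape \emph{fails at level $K$} if there are graphs with $n\to\infty$, and Gaussian noise with $\sigma^2\rho\log n\le K$, such that \eqref{eq:P} has a non-global local optimum with probability tending to one. By Theorem~\ref{thm:noise}, this does not happen for small $K$ when $p\ge r+3$.

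\begin{theorem}\label{thm:lower}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] For every $p\ge r+2$, the landscape fails at some finite level $K(r,p)$, on unweighted graphs.
\item[(b)] For $p=r+2$, the landscape fails at every level $K>0$, on weighted graphs.
\end{enumerate}
\end{theorem}

Hence the logarithm in \eqref{eq:cond} is necessary, and $r+3$ is the least rank above $r+1$ at which such a theorem holds. At ranks $r$ and $r+1$, spurious optima can exist even without noise \cite{MB,Markdahl21}.

These statements concern the class of all graphs. We do not claim that $\rho$ gives the right threshold for each individual graph (it does not for trees), or that the dependence on $r$ in \eqref{eq:cond} is optimal.

\section{Related work}

\subsection{Rank relaxation and condition numbers}

Landscape results for synchronization on the complete graph go back to Bandeira, Boumal and Voroninski \cite{BBV16}. Ling \cite{Ling23} showed that \eqref{eq:P} is benign when the ordinary condition number of the certificate is below $(p+r-2)/(2r)$. For $r=1$, Rakoto Endor and Waldspurger \cite{EW} found the sharp bound $p$, and McRae \cite{McRae} allowed a diagonal preconditioner. Ling \cite{Ling26} then improved the bounds for $r\ge2$.

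The ordinary condition number corresponds to taking the complete graph for $L$ in Theorem~\ref{thm:kappa}. Our proof of part (a) uses the random tangent vectors of \cite{MB}, with their two components rescaled as in \cite[Section~5]{MB} and \cite{Ling26}. The number $\kappa_*$ itself appears, in another form, as the simplified bound $\alpha_M$ of \cite{Ling26}. For the complete graph it is not sharp, and \cite{EW,Ling26} give larger constants. What is new here is that $\kappa_*$ is valid for every comparison graph, and that in this generality it is the exact threshold.

\subsection{Random noise and effective resistance}

Effective resistance governs the Cram\'er--Rao bounds for synchronization of rotations \cite{CRB}, which makes $\sigma^2\rho$ a natural measure of noise. For $r\ge2$ the certificate is evaluated at an estimator that depends on all of the noise. On the complete graph, this dependence has been handled by leave-one-out arguments \cite{ZB,Ling22}. We use a different argument, which needs no spectral gap. It exploits the fact that the skew-symmetric part of the residual is a divergence-free flow. This is a discrete analogue of the use of Coulomb gauges and Wente's inequality in geometric analysis \cite{Helein}.

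\subsection{Oscillator networks and harmonic maps}

The noiseless theorem of \cite{MB} sharpened results on Kuramoto networks on Stiefel manifolds \cite{MTG}. Testing stability with tangential parts of constant vectors is classical for harmonic maps \cite{HW}, and our counterexamples draw on that theory. The one for Theorem~\ref{thm:kappa}(b) discretizes the identity map of $\St(r,p)$. The one for Theorem~\ref{thm:lower}(b) uses the well-known marginal stability of the identity map of the two-sphere.

\section{Key mathematical tools}

We write $\sym$ and $\skw$ for the symmetric and skew-symmetric parts of a matrix, and $\so(r)$ for the skew-symmetric matrices. The symbol $\one$ denotes $n$ stacked copies of $I_r$. Matrix norms without a subscript are Frobenius norms. In the proofs, $\lesssim$ hides only absolute constants.

\subsection{Criticality conditions}

A matrix $V$ is tangent at $Y$ if every $V_iY_i^\top$ is skew-symmetric. The point $Y$ is second-order critical if $S(Y)Y=0$ and $\ip{S(Y)V}{V}\ge0$ for all tangent $V$; see \cite[Section~3]{MB}. We refer to this quadratic form as the Hessian.

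Neither the landscape nor $S(Y)$ changes if a symmetric block-diagonal matrix is added to $C$. So if a symmetric matrix $S$ agrees with $-C$ off the diagonal blocks, then \eqref{eq:P} amounts to minimizing $\ip{SY}{Y}$, and
\[
S(Y)=S-\sbd(SYY^\top).
\]
The change of variables $Y_i\mapsto U_i^\top Y_i$ lets us move any given $U\in\Og(r)^n$ to $\one$.

Call a critical point $Y$ \emph{nondegenerate} if its Hessian is positive semidefinite with kernel $\{YB:B\in\so(p)\}$.

\begin{lemma}\label{lem:persist}
If \eqref{eq:P} has a nondegenerate critical point that is not globally optimal, then it has a non-global local optimum for every cost matrix in a neighborhood of $C$.
\end{lemma}

\begin{proof}
The objective is constant on the compact orbit $Y\Og(p)$, and the Hessian is definite transversally to it. So there is a closed tubular neighborhood of the orbit with two properties. The objective on its boundary is strictly worse than at $Y$, and its best value is strictly worse than the global optimum. Both properties survive small changes of $C$.
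\end{proof}

\subsection{Edge fields and effective resistance}

Orient each edge $e=(i,j)$. For a function $f$ on the vertices, set $df_e=f_j-f_i$ and $\bar f_e=(f_i+f_j)/2$. Functions on edges carry the inner product $\ip{a}{b}_w=\sum_ew_e\ip{a_e}{b_e}$.

For a Euclidean space $X$, let $H(X)$ be the space of $X$-valued functions on the vertices with $f_1=0$, normed by $\|df\|_w$. By the variational definition of effective resistance, $f\in H(X)$ satisfies
\begin{equation}\label{eq:sup}
\|f_i\|,\ \|\bar f_e\|,\ \|df_e\|\le\sqrt\rho\,\|df\|_w .
\end{equation}
Since $d(fg)=\bar f\,dg+df\,\bar g$, pointwise matrix products of such functions satisfy
\begin{equation}\label{eq:alg}
\|d(fg)\|_w\le2\sqrt\rho\,\|df\|_w\|dg\|_w .
\end{equation}

An \emph{edge field} $a$ assigns an $r\times r$ matrix to each edge, with $a_{ji}=a_{ij}^\top$. Let $S_a$ be the symmetric matrix with off-diagonal blocks $-w_{ij}a_{ij}$ and diagonal blocks $\sym\sum_jw_{ij}a_{ij}$. Equivalently, the diagonal blocks are chosen so that every block of $S_a\one$ is skew-symmetric. The bilinear form $Q_a$ of $S_a$ satisfies
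\begin{equation}\label{eq:Q}
Q_a(f,f)=\sum_ew_e\bigl(df_e^\top a_e\,df_e-2\bar f_e^\top\skw(a_e)\,df_e\bigr).
\end{equation}
Summation by parts gives
\begin{equation}\label{eq:parts}
\ip{a}{d\omega}_w=\ip{S_a\one}{\omega}\qquad\text{for $\so(r)$-valued $\omega$.}
\end{equation}

Call $a$ \emph{balanced} if $S_a\one=0$, or equivalently if $a\perp d\omega$ for all $\omega\in H(\so(r))$. Let $\Pi$ be the orthogonal projection onto the balanced fields, and define the seminorm
\[
\|a\|_Q=\text{the operator norm of the form $Q_{\Pi a}$ on $H(\R^r)$.}
\]
Let $L$ be the Laplacian of $G$. For balanced $a$, the constant functions lie in the kernel of $S_a$. So $\|a\|_Q\le\varepsilon$ means $-\varepsilon L\otimes I_r\preceq S_a\preceq\varepsilon L\otimes I_r$.

Finally, put
\[
|a|_*=\min\Bigl\{\|a\|_w,\ \sqrt\rho\sum_ew_e\|a_e\|\Bigr\}.
\]
By Cauchy--Schwarz and \eqref{eq:sup}, every edge field $a$ and every $f\in H(X)$ satisfy
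\begin{equation}\label{eq:crude}
\sum_ew_e\|a_e\|\|df_e\|\le|a|_*\|df\|_w,\qquad\text{and for $X=\R^r$,}\quad |Q_a(f,f)|\le3\sqrt\rho\,|a|_*\|df\|_w^2 .
\end{equation}
In particular, $\|a\|_Q\le3\sqrt\rho\,\|a\|_w$.

\subsection{Gaussian inequalities}

Let $W,W'$ be independent standard Gaussian vectors. We use four standard facts.
\begin{enumerate}
\item[(G1)] If $\phi$ is real and $K$-Lipschitz, then $\phi(W)$ has variance at most $K^2$, and $\Prob(\phi>\E\phi+t)\le e^{-t^2/(2K^2)}$ \cite{BLM}.
\item[(G2)] (Maurey--Pisier \cite{Pisier}.) If $\Phi$ is locally Lipschitz and integrable, with values in a finite-dimensional space, then $\E\|\Phi(W)-\E\Phi\|\le\frac\pi2\E\|D\Phi(W)W'\|$ for every seminorm.
\item[(G3)] If $T$ is a linear map of norm at most $s$ into a Euclidean space, and $\zeta$ is standard Gaussian in that space, then $\E\|TW\|\le s\E\|\zeta\|$ for every seminorm. This is Jensen's inequality, since $s\zeta$ has the law of $TW$ plus an independent centered vector.
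\item[(G4)] A centered Gaussian $d\times d$ matrix $X$ satisfies $\E\|X\|_\op\le\sqrt{2v\log(2d)}$, where $v$ is the larger of $\|\E XX^\top\|_\op$ and $\|\E X^\top X\|_\op$ \cite[Theorem~4.1.1]{Tropp}.
\end{enumerate}

\begin{lemma}\label{lem:width}
Let $\gamma=\sqrt{\rho\,r\log(2rn)}$. Let $a$ be a standard Gaussian edge field for $\ip{\cdot}{\cdot}_w$, and let $\zeta$ be standard Gaussian in $H(\so(r))$. Then
\[
\E\|a\|_Q\le3\gamma,\qquad \E\max_i\|\zeta_i\|_\op\le\gamma .
\]
\end{lemma}

\begin{proof}
Let $b$ be balanced. Then $\skw(b)$ is orthogonal to $d(fg^\top)$, which says that
\[
\sum_ew_e\bar f_e^\top\skw(b_e)\,dg_e=\sum_ew_e\bar g_e^\top\skw(b_e)\,df_e .
\]
Polarizing \eqref{eq:Q}, we can therefore write the form with only differences of $f$:
\[
Q_b(f,g)=\ip{b}{\ \sym(df\,dg^\top)-2\skw(\bar g\,df^\top)}_w .
\]
Let $b$ run over an orthonormal basis of the balanced fields, and $g$ over one of $H(\R^r)$. By \eqref{eq:sup}, both $\sum_g\|dg_e\|^2$ and $\sum_g\|\bar g_e\|^2$ are at most $r\rho$. Bessel's inequality gives
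\[
\sum_{b,g}Q_b(f,g)^2\le\sum_ew_e\|df_e\|^2\sum_g\bigl(\|dg_e\|^2+2\|\bar g_e\|^2\bigr)\le3r\rho\,\|df\|_w^2 .
\]
So (G4) applies to $Q_{\Pi a}$ with $v\le3r\rho$. For the second bound, apply (G4) to the block-diagonal matrix with blocks $\zeta_i$, for which $v\le\rho(r-1)/2$.
\end{proof}

\section{Proofs (benign landscapes)}

The argument has three parts. First, we show that a random tangent field is Lipschitz in mean square, which lets us compare a certificate with any Laplacian edge by edge. Second, we follow the least-squares estimator as the noise varies, and show that the distance from its certificate to the Laplacian of $G$ is a Lipschitz function of the noise. Third, we bound the expectation of that distance.

\subsection{A distribution of random tangent vectors}

Let $\Gamma\in\R^{r\times p}$ have independent standard normal entries. For $\tau\in[0,1]$ and $Y\in\St(r,p)$, define the tangent vector
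\[
V(Y)=\Gamma(I-Y^\top Y)+\tau(\Gamma Y^\top-Y\Gamma^\top)Y .
\]
Set $\alpha(\tau)=p-r+2(r-1)\tau^2$ and $\beta(\tau)=2r-4(r-1)\tau(1-\tau)$.

\begin{lemma}\label{lem:mom}
For $Y,Y'\in\St(r,p)$, we have $\E V(Y)V(Y)^\top=\alpha(\tau)I_r$ and
\[
\E\|V(Y)-V(Y')\|^2\le\beta(\tau)\|Y-Y'\|^2-\tfrac{\tau^2}{2}\|Y-Y'\|^4 .
\]
\end{lemma}

\begin{proof}
Write $V(Y)=\Gamma A-\tau Y\Gamma^\top Y$ with $A=I-(1-\tau)Y^\top Y$, and define $A'$ from $Y'$ in the same way. For $B$ of the appropriate size, $\E\Gamma B\Gamma^\top=(\tr B)I$, $\E\Gamma^\top B\Gamma=(\tr B)I$ and $\E\Gamma B\Gamma=B^\top$. Hence
\[
\E V(Y)V(Y')^\top=\tr(AA')I_r-\tau Y'AY'^\top-\tau YA'Y^\top+\tau^2\tr(YY'^\top)\,YY'^\top .
\]
Taking $Y'=Y$ gives the first claim.

Put $X=YY'^\top$ and $q=r(1-\tau)^2+2\tau(1-\tau)\ge0$. The trace of the last display is a constant plus $q\|X\|^2+\tau^2(\tr X)^2$. Therefore
\[
\E\|V(Y)-V(Y')\|^2=2q\,(r-\|X\|^2)+2\tau^2\bigl(r^2-(\tr X)^2\bigr).
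\]
Let $\delta^2=\|Y-Y'\|^2=2(r-\tr X)$. Expanding $\|I-X\|^2\ge0$ gives $r-\|X\|^2\le\delta^2$. Also $r^2-(\tr X)^2=r\delta^2-\delta^4/4$. Since $2q+2r\tau^2=\beta(\tau)$, the second claim follows.
\end{proof}

The number $\kappa_*$ is the larger root of
\begin{equation}\label{eq:g}
g(\kappa)=2(r+1)\kappa^2-2p\kappa+p-r .
\end{equation}
Since $g(1)=r+2-p\le0$, we have $\kappa_*\ge1$. Completing the square gives
\[
\kappa\beta(\tau)-\alpha(\tau)=2(r-1)(2\kappa-1)\Bigl(\tau-\frac{\kappa}{2\kappa-1}\Bigr)^2+\frac{g(\kappa)}{2\kappa-1}.
\]
Taking $\kappa=\kappa_*$ and $\tau=1$ shows that $\kappa_*\ge(p+r-2)/(2r)$. Taking instead $\tau=\kappa_*/(2\kappa_*-1)\in(\frac12,1]$ gives $\alpha=\kappa_*\beta$. We fix this value of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(a)]
Assume $U=\one$ and write $S=S(\one)$. In this proof, $w_{ij}$ are the weights of the comparison graph. Let $Y$ be second-order critical, and put $\delta_{ij}=\|Y_i-Y_j\|$. Take $V_i=V(Y_i)$, with the same $\Gamma$ for all $i$.

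By Lemma~\ref{lem:mom}, $\E\ip{\sbd(SYY^\top)V}{V}=\alpha\ip{SY}{Y}$. The second-order condition thus gives $\alpha\ip{SY}{Y}\le\E\ip{SV}{V}$. We use the lower bound on $S$ on the left and the upper bound on the right:
\[
\alpha\sum_{i<j}w_{ij}\delta_{ij}^2\le\kappa_*\sum_{i<j}w_{ij}\E\|V_i-V_j\|^2\le\kappa_*\beta\sum_{i<j}w_{ij}\delta_{ij}^2-\frac{\kappa_*\tau^2}{2}\sum_{i<j}w_{ij}\delta_{ij}^4 .
\]
As $\alpha=\kappa_*\beta$ and $\tau>0$, we get $\delta_{ij}=0$ on every edge. The graph is connected, so $YY^\top=\one\one^\top$.
\end{proof}

\subsection{The certificate as a function of the noise}

From now on, assume $Z=\one$. The \emph{residual} of $U\in\Og(r)^n$ is the edge field
\[
M_{ij}=U_i^\top(I+\Delta_{ij})U_j-I .
\]
We have
\begin{equation}\label{eq:frame}
D_U^\top S(U)D_U=L\otimes I_r+S_M,
\end{equation}
so $U$ is first-order critical exactly when $M$ is balanced.

Let $\Omega$ be the set of $\Delta$ for which some $U$ with $U_1=I$ has a balanced residual and satisfies
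\[
F:=\max\bigl\{\|M\|_Q,\ \max_i\|U_i-I\|_\op\bigr\}<\tfrac12 .
\]
Such a $U$ has $S(U)\succeq\frac12L_U$ and $S(U)U=0$. It is therefore the unique least-squares estimator with $U_1=I$. So $U$, $M$ and $F$ are functions of $\Delta\in\Omega$. Comparing $U$ with $\one$ gives
\begin{equation}\label{eq:LS}
\|M\|_w\le\|\Delta\|_w .
\end{equation}
We set $F=1/2$ outside $\Omega$. Note that $F(0)=0$.

\begin{proposition}\label{prop:lip}
The set $\Omega$ is open and $U$ is smooth on it. The derivatives in a direction $h$ are
\begin{equation}\label{eq:deriv}
\dot U_i=U_i\xi_i,\qquad \dot M_{ij}=U_i^\top h_{ij}U_j+d\xi_{ij}+M_{ij}\xi_j-\xi_iM_{ij},
\end{equation}
where $\xi\in H(\so(r))$ is linear in $h$ and $\|d\xi\|_w\le2|h|_*$. Moreover, for all edge fields $\Delta$ and $h$,
\[
|F(\Delta+h)-F(\Delta)|\le21\sqrt\rho\,|h|_* .
\]
\end{proposition}

\begin{proof}
Fix $\Delta\in\Omega$. Let $T=L\otimes I_r+S_M$, and let $Q$ be its bilinear form, applied columnwise to matrix-valued functions. Then $T\one=0$ and $\frac12\|df\|_w^2\le Q(f,f)\le\frac32\|df\|_w^2$.

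Moving $U$ with velocity $U_i\xi_i$ changes the residual at the rate
\[
a_{ij}=(I+M_{ij})\xi_j-\xi_i(I+M_{ij}).
\]
The symmetric matrix $TD_\xi-D_\xi T$ has the same off-diagonal blocks as $S_a$, and it maps $\one$ to $T\xi$. Hence
\[
S_a=TD_\xi-D_\xi T-\operatorname{blockdiag}\bigl(\sym(T\xi)_i\bigr).
\]
Together with \eqref{eq:parts}, this gives, for $\omega\in H(\so(r))$ and $f\in H(\R^r)$,
\begin{equation}\label{eq:gauge}
\ip{a}{d\omega}_w=Q(\xi,\omega),\qquad Q_a(f,f)=2Q(f,\xi f)-Q(\xi,ff^\top).
\end{equation}

By the first identity, the equations ``$\ip{M}{d\omega}_w=0$ for all $\omega$'' have an invertible derivative in $U$. The implicit function theorem now gives openness, smoothness and \eqref{eq:deriv}. With $\tilde h_{ij}=U_i^\top h_{ij}U_j$, the function $\xi$ solves
\[
Q(\xi,\omega)=-\ip{\tilde h}{d\omega}_w\qquad\text{for all }\omega\in H(\so(r)).
\]
Taking $\omega=\xi$ and using \eqref{eq:crude} yields $\|d\xi\|_w\le2|h|_*$.

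By the second identity in \eqref{eq:gauge} and by \eqref{eq:alg}, we have $|Q_a(f,f)|\le9\sqrt\rho\,\|d\xi\|_w\|df\|_w^2$. The field $\dot M=\tilde h+a$ is balanced, so \eqref{eq:crude} gives
\[
\|\dot M\|_Q\le(3+18)\sqrt\rho\,|h|_* .
\]
Also $\|\dot U_i\|_\op\le2\sqrt\rho\,|h|_*$ by \eqref{eq:sup}. This proves the Lipschitz bound along segments inside $\Omega$.

Finally, $F$ tends to $1/2$ at the boundary of $\Omega$. Otherwise a subsequential limit of the estimators would show that a boundary point belongs to $\Omega$. Thus $F$ is continuous everywhere and constant outside $\Omega$, and the bound holds along every segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}(a)]
Suppose that $F<1/2$ and $F\le\eta$. By \eqref{eq:frame},
\[
(1-\eta)L_U\preceq S(U)\preceq(1+\eta)L_U .
\]
Since $(1+\eta)/(1-\eta)=(p+r-2)/(2r)\le\kappa_*$, Theorem~\ref{thm:kappa}(a) applies with the Laplacian $(1-\eta)L$. It is therefore enough to have $F\le\eta/2$, as $\eta<1$. Under the hypothesis, Proposition~\ref{prop:lip} gives $F\le21\eta/50$.
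\end{proof}

\subsection{Random noise}

\begin{proposition}\label{prop:mean}
There are absolute constants $c_0,C_0>0$ such that $\sigma$-regular noise with $\sigma\gamma\le c_0$ satisfies $\E F\le C_0\sigma\gamma$.
\end{proposition}

The difficulty is the term $M_{ij}\xi_j-\xi_iM_{ij}$ in \eqref{eq:deriv}. To handle it, we estimate the residual after multiplication by arbitrary bounded matrices, and take the worst case \emph{outside} the expectation. The difficult term is then of the same kind as the quantity being estimated.

\begin{proof}
It suffices to prove the bound under the extra assumption $\E F\le1/8$. Indeed, $t\Delta$ is $\sigma$-regular for $t\in[0,1]$, and $t\mapsto\E F(t\Delta)$ is continuous and vanishes at $0$. If $C_0c_0<1/8$, this function cannot cross the interval $(C_0\sigma\gamma,1/8]$.

\emph{Step 1: a cutoff.}
Write $\Delta$ as a function of a standard Gaussian vector $W$, which has one block for each edge. This function is $\sigma$-Lipschitz for $\|\cdot\|_w$. By (G1), $\E\|\Delta\|_w^2\le(\sigma rn)^2$.

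Let $\mathcal E$ be the event $F>1/4$. By (G1) and Proposition~\ref{prop:lip}, $\Prob(\mathcal E)\le\exp(-c_1/(\sigma^2\rho))$ for an absolute $c_1>0$. Since $\sigma^2\rho\le(\sigma\gamma)^2/\log(2rn)$, for small $c_0$ we get
\begin{equation}\label{eq:bad}
\Prob(\mathcal E)\le\Bigl(\frac{\sigma\gamma}{2rn}\Bigr)^2 .
\end{equation}

Let $\chi$ be the continuous function of $F$ that equals $1$ for $F\le1/4$, equals $0$ for $F\ge3/8$, and is affine in between. Set $U$, $M$ and $\xi$ to zero outside $\Omega$. Then $\chi U$ and $\chi M$ are locally Lipschitz in $W$.

A dot will denote the derivative in the direction of an independent copy $W'$. For almost every $W$, the following hold conditionally on $W$:
\begin{itemize}
\item $h=\dot\Delta$ and $\xi$ are linear images of $W'$, under maps of norm at most $\sigma$ and $2\sigma$;
\item $\dot\chi$ is centered Gaussian with standard deviation $\lesssim\sigma\sqrt\rho$, and it vanishes outside $\mathcal E$.
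\end{itemize}

Conjugating all $\Delta_e$ by one orthogonal matrix preserves their joint law. It also conjugates $U$ and $M$ and leaves $F$ unchanged. Hence there are scalars $u_i$ and $m_e$ with
\[
\E\chi U_i=u_iI,\qquad \E\chi M_e=m_eI .
\]
Here $u_i\ge0$, since $\tr U_i>0$ on $\Omega$.

\emph{Step 2: the estimator.}
By (G2), (G3) and Lemma~\ref{lem:width},
\[
\E\max_i\|\chi U_i-u_iI\|_\op\lesssim\E|\dot\chi|+\E\max_i\|\xi_i\|_\op\lesssim\sigma\gamma .
\]
Since $\chi=1$ with probability at least $1/2$, some outcome has $\chi=1$ and $\max_i\|U_i-u_iI\|_\op\lesssim\sigma\gamma$. The $U_i$ are orthogonal and $u_i\ge0$, so $\max_i|u_i-1|\lesssim\sigma\gamma$. With \eqref{eq:bad}, this gives
\begin{equation}\label{eq:U}
\E\chi\max_i\|U_i-I\|_\op\lesssim\sigma\gamma .
\end{equation}

\emph{Step 3: the mean residual.}
For $e=(i,j)$, put $\Psi=\chi U_iU_j^\top$. Then
\[
r\,m_e=\E\chi\bigl(\tr(U_i^\top U_j)-r\bigr)+\E\ip{\Delta_e}{\Psi}.
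\]
The first term has absolute value $\lesssim r\sigma\gamma$ by \eqref{eq:U}.

For the second, condition on the blocks of $W$ that belong to other edges. A perturbation $h$ supported on $e$ has $|h|_*\le\sqrt\rho\,w_e\|h_e\|$. By Proposition~\ref{prop:lip} and \eqref{eq:sup}, each entry of $\Psi$ is therefore Lipschitz in the remaining block, with constant $\lesssim\sigma\rho\sqrt{w_e}$. Each entry of $\Delta_e$ is centered and $\sigma/\sqrt{w_e}$-Lipschitz. Applying (G1) and Cauchy--Schwarz to each of the $r^2$ entries gives $|\E\ip{\Delta_e}{\Psi}|\lesssim r^2\sigma^2\rho$. Hence
\begin{equation}\label{eq:m}
\max_e|m_e|\lesssim\sigma\gamma+r\sigma^2\rho\lesssim\sigma\gamma .
\end{equation}

\emph{Step 4: the centered residual.}
Put $M^\circ_e=\chi M_e-m_eI$. A \emph{multiplier} is a deterministic map of edge fields of the form $(\cT a)_e=A_ea_eB_e$, with $\|A_e\|_\op,\|B_e\|_\op\le1$. It is a contraction for $\|\cdot\|_w$. Define
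\[
\Theta=\sup_{\cT}\ \E\|\cT M^\circ\|_Q .
\]
This is finite by \eqref{eq:crude} and \eqref{eq:LS}. By \eqref{eq:deriv}, on the edge $e=(i,j)$,
\[
\dot M^\circ_e=\dot\chi M_e+\bigl[\chi U_i^\top h_eU_j+(\chi+m_e)\,d\xi_e\bigr]+\bigl[M^\circ_e\xi_j-\xi_iM^\circ_e\bigr].
\]
Fix $\cT$. We bound $\E\|\cT(\cdot)\|_Q$ for each of these three terms.

By \eqref{eq:crude}, \eqref{eq:LS} and \eqref{eq:bad}, the first contributes
\[
\lesssim\sigma\rho\,\E\bigl[\|\Delta\|_w1_{\mathcal E}\bigr]\le\sigma^2\rho\,rn\sqrt{\Prob(\mathcal E)}\lesssim\sigma\gamma .
\]
Given $W$, the second is a linear image of $W'$ under a map of norm $\lesssim\sigma$. By (G3) and Lemma~\ref{lem:width}, it contributes $\lesssim\sigma\gamma$.

For the third, condition on $W$ and apply (G3) to replace $\xi$ by $2\sigma\zeta$. Here $\zeta$ is standard Gaussian in $H(\so(r))$ and \emph{independent of $W$}. Now condition on $\zeta$ instead. Each of the maps $a\mapsto\cT\bigl((a_{ij}\zeta_j)_{ij}\bigr)$ and $a\mapsto\cT\bigl((\zeta_ia_{ij})_{ij}\bigr)$ equals $\max_l\|\zeta_l\|_\op$ times a multiplier. So this term contributes at most
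\[
4\sigma\Theta\,\E\max_l\|\zeta_l\|_\op\le4\sigma\gamma\,\Theta .
\]

The field $\cT M^\circ$ has mean zero, so (G2) gives $\Theta\lesssim\sigma\gamma+\sigma\gamma\,\Theta$. For small $c_0$, we conclude that $\Theta\lesssim\sigma\gamma$.

\emph{Step 5: conclusion.}
By \eqref{eq:Q}, the balanced field $(m_eI)_e$ has seminorm at most $\max_e|m_e|$. Therefore
\[
\E F\le\Theta+\max_e|m_e|+\E\chi\max_i\|U_i-I\|_\op+\Prob(\mathcal E)\lesssim\sigma\gamma . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}(b)]
For small $c$, condition \eqref{eq:cond} and Proposition~\ref{prop:mean} give $\E F\le\eta/4$. As a function of $W$, $F$ is $21\sigma\sqrt\rho$-Lipschitz. By (G1), $F\le\eta/2$ with the stated probability. We saw in the proof of part (a) that this makes \eqref{eq:P} benign.
\end{proof}

\section{Proofs (spurious optima)}

\subsection{Sharpness of the threshold}

We prove Theorem~\ref{thm:kappa}(b), with a spurious point that is nondegenerate. The vertices will form a fine net of $\St=\St(r,p)$, and the spurious configuration will send each vertex to its own location. Fix $\kappa_*<\kappa'<\kappa$ and put $k=p-r$. In this subsection, expectations and inner products of functions refer to the uniform probability measure on $\St$.

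\emph{Step 1: an operator on $\St$.}
Complete $Y$ to an orthogonal $p\times p$ matrix. For $a\le r<b$, let $X_{ab}$ generate the rotation of rows $a$ and $b$ into each other. On functions of $Y$, the operator $\cA=-\sum_{a\le r<b}X_{ab}^2$ is
\begin{equation}\label{eq:A}
\cA=k\sum_{a,j}Y_{aj}\partial_{aj}-\sum_{j,l}(I-Y^\top Y)_{jl}\sum_a\partial_{aj}\partial_{al}.
\end{equation}
The rotations preserve Haar measure, so $\cA$ is symmetric. Also $\cA f\le0$ at any minimum point of $f$ on $\St$.

Formula \eqref{eq:A} acts on polynomials on $\R^{r\times p}$. On homogeneous polynomials of degree $d$, modulo lower degrees, it equals
\[
kd+\sum_{j,l}q_{jl}(Y)\,q_{jl}(\partial),\qquad q_{jl}(Y)=(Y^\top Y)_{jl}.
\]
The sum is positive semidefinite for the Fischer inner product $(f,g)\mapsto(f(\partial)g)(0)$, in which $q(\partial)$ is adjoint to multiplication by $q$. So all eigenvalues of this action are at least $kd$.

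Let $\mathcal P_d$ consist of the restrictions to $\St$ of polynomials of degree at most $d$. The space $\mathcal P_d\ominus\mathcal P_{d-1}$ is invariant under $\cA$, and the action there is a quotient of the one above. Hence $L^2(\St)$ has an orthonormal basis of polynomial eigenfunctions, and $\cA\succeq k$ on functions of mean zero. Linear functions have eigenvalue exactly $k$.

For $t>0$, the resolvent $T_t=(I+t\cA)^{-1}$ fixes constants and preserves nonnegativity. Indeed, let $f\ge0$ be a polynomial and let $u=T_tf$. At a minimum point of $u$, we have $u=f-t\cA u\ge0$. The general case follows by density. Define the bounded operator and the number
\[
\cA_t=(I-T_t)/t=\cA(I+t\cA)^{-1},\qquad s=k/(1+tk).
\]
On functions of mean zero, $\cA_t\succeq s$, so $\cB=\kappa'\cA_t-s$ is positive definite and boundedly invertible there.

\emph{Step 2: a normal field.}
For $\Gamma\in\R^{r\times p}$, the matrix
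\[
\nu(Y)=\frac{(\Gamma Y^\top+Y\Gamma^\top)Y}{r+1}
\]
is normal to $\St$ at $Y$. With $P=Y^\top Y$, write $\nu=\Gamma/p+\nu_1+\nu_2$, where
\[
\nu_1=\frac{\Gamma P}{r}-\frac\Gamma p,\qquad \nu_2=\frac{Y\Gamma^\top Y-\Gamma P/r}{r+1}.
\]
From \eqref{eq:A}, $\cA(Y_{aj}Y_{bl})=2kY_{aj}Y_{bl}-2\delta_{ab}(I-P)_{jl}$. It follows that $\cA\nu_1=2p\,\nu_1$ and $\cA\nu_2=2k\,\nu_2$. In particular, $\nu_1$ and $\nu_2$ are orthogonal and have mean zero.

From $\E Y_{aj}Y_{bl}=\delta_{ab}\delta_{jl}/p$ we get
\[
\E\|\Gamma P\|^2=\E\|Y\Gamma^\top Y\|^2=\frac rp\|\Gamma\|^2,\qquad \E\ip{\Gamma P}{Y\Gamma^\top Y}=\frac1p\|\Gamma\|^2,
\]
and therefore
\[
\E\|\nu_1\|^2=\frac{k}{rp^2}\|\Gamma\|^2,\qquad \E\|\nu_2\|^2=\frac{r-1}{r(r+1)p}\|\Gamma\|^2 .
\]
Put $\nu_0=\nu_1+\nu_2$. As $t\to0$, the ratio $sp^2\ip{\nu_0}{\cB^{-1}\nu_0}/\|\Gamma\|^2$, which does not depend on $\Gamma\neq0$, tends to
\[
\frac{k^2}{r(2\kappa'p-k)}+\frac{p(r-1)}{r(r+1)(2\kappa'-1)}=1-\frac{2p\,g(\kappa')}{(r+1)(2\kappa'-1)(2\kappa'p-k)},
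\]
with $g$ as in \eqref{eq:g}. This limit is less than $1$, because $\kappa'>\kappa_*$. Fix $t$ so small that, for some $\varepsilon>0$ and all $\Gamma$,
\begin{equation}\label{eq:slack}
sp^2\ip{\nu_0}{\cB^{-1}\nu_0}\le(1-2\varepsilon)\|\Gamma\|^2 .
\end{equation}

\emph{Step 3: a finite graph.}
Partition $\St$ into $n$ cells of positive measure $\mu_i$ and small diameter, and choose a point $\hat Y_i$ in each. Do this symmetrically under $Y\mapsto-Y$. We identify functions on $\{1,\dots,n\}$ with functions that are constant on cells. Below, $o(1)$ refers to the largest diameter tending to zero. Thus $\hat Y$ is odd and converges uniformly to the identity map.

On such functions, the form of $\cA_t$ is that of a graph Laplacian $L$, with weights $\ip{1_i}{T_t1_j}/t\ge0$, where $1_i$ is the indicator of cell $i$. The graph is connected, since $\cA_t\succeq s$ on functions of mean zero.

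In $L^2(\St;\R^r)$, let $\Pi_0$ project onto the constants and let $\Pi_1$ project onto the span of the $p$ columns of $\hat Y$. These spaces are orthogonal by parity. Put $\Pi_\perp=I-\Pi_0-\Pi_1$ and
\[
\mathcal S=s\Pi_1+\kappa'\,\Pi_\perp\cA_t\Pi_\perp .
\]
Let $S\in\R^{rn\times rn}$ be the matrix of this form on functions that are constant on cells, and take $C=-S$. Then $S\one=0$, so $S(\one)=S$.

If $\hat Y$ were the identity map, its columns would be eigenfunctions of $\cA_t$ with eigenvalue $s$, and we would have $\cA_t\preceq\mathcal S\preceq\kappa'\cA_t$. The actual $\mathcal S$ differs from that operator by $o(1)$ in norm. Both annihilate constants, and $\cA_t\succeq s$ on their complement. Hence
\[
(1-o(1))\,L\otimes I_r\preceq S\preceq(\kappa'+o(1))\,L\otimes I_r .
\]
For a fine partition, rescaling $L$ gives the required comparison with ratio $\kappa$.

\emph{Step 4: the Hessian.}
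Since $\mathcal S\hat Y=s\hat Y$, the point $\hat Y$ is critical and $S(\hat Y)=S-s\operatorname{blockdiag}(\mu_iI_r)$. It is not optimal, because $\ip{S\hat Y}{\hat Y}=sr>0$ while synchronized states have value $0$.

Let $V$ be tangent at $\hat Y$. Let $\Gamma$ be its mean, and let $V_\perp=\Pi_\perp V$, applied columnwise. The Hessian at $V$ equals
\begin{equation}\label{eq:hess}
-s\|\Gamma\|^2+\ip{V_\perp}{\cB V_\perp}.
\end{equation}
Form $\nu$ with this $\Gamma$. Tangency gives $\ip{V}{\nu(\hat Y)}=0$. The function $\nu(\hat Y)$ is even, so it is orthogonal to $\Pi_1V$. Writing $\hat\nu_0=\nu(\hat Y)-\E\nu(\hat Y)$, we get
\[
-\ip{V_\perp}{\hat\nu_0}=\ip{\Gamma}{\E\nu(\hat Y)}=(1/p+o(1))\|\Gamma\|^2 .
\]
Moreover, $\hat\nu_0=\nu_0+o(1)\|\Gamma\|$ uniformly. For a fine partition, Cauchy--Schwarz and \eqref{eq:slack} now give
\[
s\|\Gamma\|^2\le(1-\varepsilon)\ip{V_\perp}{\cB V_\perp}.
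\]
So \eqref{eq:hess} is nonnegative, and it vanishes only if $V_\perp=0$ and $\Gamma=0$.

In that case $V=\hat YB$ for some $p\times p$ matrix $B$, and tangency says that $\hat Y_i(B+B^\top)\hat Y_i^\top=0$ for all $i$. The first rows of the $\hat Y_i$ form a fine net of the unit sphere, so $B+B^\top=0$. Thus $\hat Y$ is nondegenerate, and Lemma~\ref{lem:persist} completes the proof. \qed

\subsection{From one instance to random noise}

\begin{lemma}\label{lem:glue}
Let $G_0$ have resistance diameter $\rho_0$. Suppose that, with $Z=\one$ and noise $\Delta_0\neq0$, problem \eqref{eq:P} on $G_0$ has a nondegenerate critical point that is not globally optimal. Then the landscape fails at every level $K>2\rho_0\|\Delta_0\|_w^2$.
\end{lemma}

\begin{proof}
Glue $J$ copies of $G_0$ at one common vertex, so that $\rho\le2\rho_0$ and $\log n=\log J+O(1)$. Take $\sigma^2=\|\Delta_0\|_w^2/\log J$. Then $\sigma^2\rho\log n\le K$ for large $J$.

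By Lemma~\ref{lem:persist}, there is a ball $\mathcal K$ centered at $0$ such that all noise in $\Delta_0+\mathcal K$ produces a non-global local optimum on $G_0$. The noise on one copy is $\sigma W$, with $W$ a standard Gaussian edge field. By the Gaussian shift formula and the symmetry of $\mathcal K$,
\[
\Prob(\sigma W\in\Delta_0+\mathcal K)\ge e^{-\|\Delta_0\|_w^2/(2\sigma^2)}\Prob(\sigma W\in\mathcal K)=(1-o(1))J^{-1/2}.
\]
The copies are independent, so with probability tending to one some copy has a non-global local optimum.

Choose that optimum on this copy, and global optima on the others. Since $\Og(p)$ acts transitively on $\St(r,p)$, we can rotate them to agree at the common vertex. The objective is the sum of the objectives of the copies, so the result is a local optimum. Replacing the exceptional copy by a suitably rotated global optimum improves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
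Take the matrix $C$ from the proof of Theorem~\ref{thm:kappa}(b). Apply Lemma~\ref{lem:glue} to the unweighted complete graph with $(\Delta_0)_{ij}=C_{ij}-I$. This noise is nonzero, since noiseless instances are benign.
\end{proof}

\subsection{The case $p=r+2$}

To prove Theorem~\ref{thm:lower}(b), it suffices to construct instances as in Lemma~\ref{lem:glue} with $\rho_0\|\Delta_0\|_w^2$ arbitrarily small. Let $N$ be large and put $\delta=N^{-2}$.

\emph{Step 1: a graph on the sphere.}
By \cite{BRV}, there are $m\lesssim N^2$ points $x_i$ on the unit sphere of $\R^3$ whose empirical measure integrates all polynomials of degree at most $8N$ exactly. Give functions on these points the inner product $\frac1m\sum_if_ig_i$. The spaces $\mathcal H_\ell$ of spherical harmonics of degree $\ell\le4N$ then remain mutually orthogonal. The projection onto $\mathcal H_\ell$ has kernel $(2\ell+1)P_\ell(x_i\cdot x_j)$, where $P_\ell$ is the Legendre polynomial.

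Let $\varphi(\cos\theta)$ be the multiple of $(\sin(N\theta/2)/\sin(\theta/2))^8$ that has mean one on the sphere. This Jackson kernel $\varphi$ is a nonnegative polynomial of degree less than $4N$. Let $\theta\in[0,\pi]$ have density $\frac12\varphi(\cos\theta)\sin\theta$. This density is $\lesssim N^2\theta\min\{1,(N\theta)^{-8}\}$ everywhere, and $\gtrsim N^2\theta$ for $\theta\le1/N$. Thus $z=1-\cos\theta$ satisfies $\E z\asymp\delta$ and $\E z^2\lesssim\delta^2$.

Let $G_0$ have weights
\[
w_{ij}=\frac1{m^2}\Bigl(\frac{\varphi(x_i\cdot x_j)}{\E z}+\delta\Bigr).
\]
Let $\cL$ be the operator that represents its Laplacian form in the inner product above. Expanding $\varphi$ in Legendre polynomials shows that $\cL$ acts on $\mathcal H_\ell$, for $1\le\ell\le4N$, by
\[
\lambda_\ell=\delta+\frac{\E[1-P_\ell(\cos\theta)]}{\E z}.
\]
On the orthogonal complement of $\mathcal H_0,\dots,\mathcal H_{4N}$, it acts by $\delta+1/\E z$. In particular, $\lambda_1=1+\delta$ and $\lambda_2\ge3-O(\delta)$.

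Laplace's formula $P_\ell(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+\mathrm i\sin\theta\cos\psi)^\ell\,d\psi$ gives
\[
1-P_\ell(\cos\theta)\ge\frac1\pi\int_0^\pi\Bigl[1-(1-\sin^2\theta\sin^2\psi)^{\ell/2}\Bigr]d\psi .
\]
For $\ell\ge2$, the right side is at least $\frac12\sin^2\theta=z-z^2/2$. So the least nonzero eigenvalue of $\cL$ satisfies $\lambda_{\min}\ge1-O(\delta)$. For $\theta\le1/N$ and $\ell\le4N$, the right side is $\gtrsim\ell\theta^2$, so $\lambda_\ell\gtrsim\ell$.

Each effective resistance is at most four times the largest diagonal entry of the pseudoinverse of the Laplacian matrix. Expanding that entry in eigenfunctions gives
\[
\rho_0\le4\Bigl(\sum_{\ell=1}^{4N}\frac{2\ell+1}{\lambda_\ell}+m\E z\Bigr)\lesssim N .
\]

\emph{Step 2: the noise.}
Choose an absolute constant $D$ so large that $s=\lambda_1-D\delta$ satisfies $s<\lambda_{\min}$ and $3s<\lambda_2$. For large $N$, we also have $s>0$. With $e_1$ the first coordinate vector of $\R^r$, set
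\[
(\Delta_0)_{ij}=\frac{3D\delta\,(x_i\cdot x_j)}{m^2w_{ij}}\,e_1e_1^\top .
\]
Since $w_{ij}\ge\delta/m^2$, we have $\|\Delta_0\|_w^2\lesssim\delta$. Hence $\rho_0\|\Delta_0\|_w^2\lesssim1/N$.

Let $\cL'$ be $\cL$ with its eigenvalue on $\mathcal H_1$ lowered to $s$. With this noise, \eqref{eq:P} amounts to minimizing the form of $\cL'$ on the first rows of the $Y_i$ plus the form of $\cL$ on the other rows. The minimum is $0$. The point
\[
Y_i=\begin{pmatrix}x_i^\top&0\\0&I_{r-1}\end{pmatrix}\in\St(r,r+2)
\]
is critical, because $\cL'x=sx$ and the other rows are constant. Its value is $s>0$.

\emph{Step 3: the Hessian.}
A tangent vector has the form
\[
V_i=\begin{pmatrix}v_i^\top&a_i^\top\\u_i&\omega_i\end{pmatrix},\qquad v_i\cdot x_i=0,\quad a_i=-u_ix_i,\quad \omega_i\in\so(r-1),
\]
with $u_i\in\R^{(r-1)\times3}$. Put $\cB=\cL'-s$. This operator equals $-s$ on constants, vanishes on $\mathcal H_1$, and is positive definite on the rest. The Hessian is
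\[
\ip{v}{\cB v}+\bigl[\ip{a}{\cB a}+\ip{u}{\cL u}\bigr]+\ip{\omega}{\cL\omega}.
\]
Below, a bar denotes the mean over the vertices.

The function $y=(\bar v\cdot x)x-\bar v/3$ has components in $\mathcal H_2$, and $\|y\|^2=2\|\bar v\|^2/9$. Tangency gives $\ip{v}{y}=-\|\bar v\|^2/3$. So the component of $v$ in $\mathcal H_2$ has squared norm at least $\|\bar v\|^2/2$, and
\[
\ip{v}{\cB v}\ge\tfrac12(\lambda_2-3s)\|\bar v\|^2\ge0 .
\]
If $\ip{v}{\cB v}=0$, then $\bar v=0$ and $v$ is linear in $x$. Tangency then forces $v=B_1x$ with $B_1\in\so(3)$.

Next, $\bar x=0$, so $\bar a$ is the mean of $-(u-\bar u)x$. Thus $\|\bar a\|\le\|u-\bar u\|$, and the bracket is at least
\[
(\lambda_{\min}-s)\|u-\bar u\|^2\ge0 .
\]
It vanishes only if $u$ is constant. The last term is nonnegative and vanishes only if $\omega$ is constant.

The Hessian is therefore positive semidefinite, and its kernel consists of the vectors $YB$ with $B\in\so(r+2)$. So $Y$ is nondegenerate and not globally optimal. Taking $N$ large and applying Lemma~\ref{lem:glue} proves Theorem~\ref{thm:lower}(b). \qed

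\begin{thebibliography}{99}
\bibitem{MB} A.~D. McRae and N.~Boumal. Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs. \emph{SIAM J. Optim.} 34(2):1427--1454, 2024. arXiv:2307.02941.
\bibitem{Rosen} D.~M. Rosen, L.~Carlone, A.~S. Bandeira and J.~J. Leonard. SE-Sync: a certifiably correct algorithm for synchronization over the special Euclidean group. \emph{Int. J. Robot. Res.} 38, 2019.
\bibitem{Dellaert} F.~Dellaert, D.~M. Rosen, J.~Wu, R.~Mahony and L.~Carlone. Shonan rotation averaging: global optimality by surfing $SO(p)^n$. \emph{ECCV}, 2020.
\bibitem{Ling23} S.~Ling. Local geometry determines global landscape in low-rank factorization for synchronization. \emph{Found. Comput. Math.} 26:1553--1585, 2026. arXiv:2311.18670.
\bibitem{EW} F.~Rakoto Endor and I.~Waldspurger. Benign landscape for Burer--Monteiro factorizations of MaxCut-type semidefinite programs. Preprint, 2024.
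\bibitem{McRae} A.~D. McRae. Benign landscapes for synchronization on spheres via normalized Laplacian matrices. arXiv:2503.18801, 2025.
\bibitem{Ling26} S.~Ling. Improved global landscape guarantees for low-rank factorization in synchronization. arXiv:2601.20292, 2026.
\bibitem{Markdahl21} J.~Markdahl. Synchronization on Riemannian manifolds: multiply connected implies multistable. \emph{IEEE Trans. Automat. Control} 66, 2021.
\bibitem{BBV16} A.~S. Bandeira, N.~Boumal and V.~Voroninski. On the low-rank approach for semidefinite programs arising in synchronization and community detection. \emph{COLT}, 2016.
\bibitem{CRB} N.~Boumal, A.~Singer, P.-A. Absil and V.~D. Blondel. Cram\'er--Rao bounds for synchronization of rotations. \emph{Inf. Inference} 3, 2014.
\bibitem{ZB} Y.~Zhong and N.~Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.} 28, 2018.
\bibitem{Ling22} S.~Ling. Improved performance guarantees for orthogonal group synchronization via generalized power method. \emph{SIAM J. Optim.} 32, 2022.
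\bibitem{Helein} F.~H\'elein. \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed. Cambridge University Press, 2002.
\bibitem{MTG} J.~Markdahl, J.~Thunberg and J.~Gon\c{c}alves. High-dimensional Kuramoto models on Stiefel manifolds synchronize complex networks almost globally. \emph{Automatica} 113, 2020.
\bibitem{HW} R.~Howard and S.~W. Wei. Nonexistence of stable harmonic maps to and from certain homogeneous spaces and submanifolds of Euclidean space. \emph{Trans. Amer. Math. Soc.} 294:319--331, 1986.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{Tropp} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
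\bibitem{BRV} A.~Bondarenko, D.~Radchenko and M.~Viazovska. Optimal asymptotic bounds for spherical designs. \emph{Ann. of Math.} 178:443--452, 2013.
\end{thebibliography}

\end{document}
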